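\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\lc}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Characterizing and recognizing strong lassos for binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of pairs of leaves of a binary tree $T$ is a `strong lasso' if the distances between these pairs determine $T$ and its edge lengths, whatever positive values the lengths take. Triplet covers and shellable sets are strong lassos, but the problem of describing all strong lassos has been open since 2012. We first characterize those of the smallest possible size, $2n-3$ for a tree with $n$ leaves. Such a set is a strong lasso precisely when a normalized determinant is non-zero and equals the number of solutions of a rank-two matrix completion problem. We then prove that recognizing strong lassos is coNP-complete, already at this size. Hence no condition with efficiently checkable certificates describes them, unless $\mathrm{NP}=\mathrm{coNP}$. The same construction shows that counting the rank-two completions of a generic partial matrix is \#P-hard. Finally, unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm recovers a tree from its distances on an arbitrary strong lasso.
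\end{abstract}

\end{frontmatter}

\section{Introduction}

Distance-based methods in phylogenetics rely on the fact that a tree with positive edge lengths, and no vertices of degree two, can be recovered from the distances between its leaves. In practice, reliable distances are often available for only some pairs of species. This led Dress, Huber and Steel \cite{DHS12} to ask which sets of pairs suffice to determine a given tree and its edge lengths. They called such sets {\em strong lassos}. A binary tree with $n$ leaves has $2n-3$ edges, so its strong lassos have at least $2n-3$ elements. Those of exactly this size are called {\em tight}.

Several sufficient conditions are known. Tight strong lassos can be built one leaf at a time \cite{GLM04,HS14}, and every `shellable' set is a strong lasso \cite{DHS12}. Gr\"unewald, Huber, Moulton and Steel \cite{GHMS} proved that every triplet cover is a strong lasso, although triplet covers need not be shellable. In each of these cases the tree can be reconstructed in polynomial time \cite{GHMS,HS14}. The general question, which Huber and Steel \cite{HS14} describe as fundamental, has remained open even for tight lassos.

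We present three main results. The first (Theorem~\ref{firstthm}, which follows from the counting formula in Theorem~\ref{countthm}) characterizes the tight strong lassos of every binary tree by the equality of two integers. It also shows that, for $2n-3$ pairs, uniqueness at one choice of edge lengths implies uniqueness at all of them. The second (Theorem~\ref{secondthm}) states that recognizing strong lassos is coNP-complete, even for sets of $2n-3$ pairs that are known to determine the edge lengths. The third (Theorem~\ref{thirdthm}) shows that the reconstruction algorithms just mentioned cannot be extended to all strong lassos unless $\mathrm{NP}=\mathrm{RP}$.

Our approach uses the identification, due to Speyer and Sturmfels \cite{SS04}, of tree metrics with valuations of skew-symmetric matrices of rank two. Bernstein \cite{Ber17} used it to describe the sets of pairs that determine the {\em edge lengths} of some binary tree. We use it to decide when the {\em shape} of the tree is determined as well. The closest earlier hardness results are that it is NP-complete to decide whether given partial distances fit any tree \cite{FKW95}, and that it is intractable to decide whether a set of quartets defines a unique tree \cite{BLS12,HaS13}.

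\subsection{Definitions}

Let $X$ be a finite set with $n=|X|\ge 3$. An element $xy$ of $\binom X2$ is called a {\em cord}.

\begin{itemize}
\item A {\em phylogenetic $X$--tree} is a tree with leaf set $X$ and no vertex of degree two. It is {\em binary} if all interior vertices have degree three. We identify trees that are isomorphic by a map fixing $X$. A {\em cherry} is a pair of leaves with a common neighbour, and a {\em caterpillar} is a binary tree whose interior vertices form a path.

\item A {\em weighting} $\ell$ of $T$ gives each edge a real length, which must be positive if the edge is interior. It is {\em positive} if the pendant edges also have positive length. We call $(T,\ell)$ a {\em weighted tree}, and write $d_{(T,\ell)}(x,y)$ for the length of the path from $x$ to $y$.

\item We write $\lambda_{xy}$ for the linear form $\ell\mapsto d_{(T,\ell)}(x,y)$ on $\R^{E(T)}$, and $\Lambda(T)$ for the lattice generated by these forms.

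\item A set $\cL\subseteq\binom X2$ is an {\em edge-weight lasso} for $T$ if the forms $\lambda_e$, $e\in\cL$, have rank $|E(T)|$. It is a {\em topological lasso} for $T$ if $T'=T$ whenever two weighted trees $(T,\ell)$ and $(T',\ell')$ have the same distances on $\cL$. It is a {\em strong lasso} if it is both. An edge-weight or strong lasso is {\em tight} if $|\cL|=|E(T)|$.

\item A {\em triplet cover} of a binary tree is a set of cords that contains, for each interior vertex $v$, the three cords of some triple of leaves with median $v$.
\end{itemize}

Adding $c$ to every pendant edge adds $2c$ to every distance. The three kinds of lasso are therefore unchanged if only positive weightings are allowed. The same shift puts the four-point theorem \cite[Theorems 7.1.8 and 7.2.6]{SS03} in the following form. A map $d:\binom X2\to\R$ equals $d_{(T,\ell)}$ for some weighted tree if and only if, for all distinct $x,y,z,w$, the maximum of
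$$d(x,y)+d(z,w),\qquad d(x,z)+d(y,w),\qquad d(x,w)+d(y,z)$$
is attained at least twice. The weighted tree is then unique.

\section{A determinant and a degree characterize the tight strong lassos}

Let $\cL$ be a set of $2n-3$ cords. For a binary tree $T$, let $A(T,\cL)$ be the square $0/1$ matrix recording which edges of $T$ lie on the path of each cord in $\cL$. The {\em index} of $\cL$ in $T$ is
$$m(T,\cL)=2^{-(n-2)}\,|\det A(T,\cL)|.$$
It is non-zero precisely when $\cL$ is an edge-weight lasso for $T$, and we will see that it is an integer.

Our second integer does not depend on $T$. Let $Y$ be the variety of complex skew-symmetric $X\times X$ matrices $\omega$ of rank two whose off-diagonal entries are non-zero. These are the matrices $\omega_{xy}=\det(p_x,p_y)$ with $p_x\in\C^2$ pairwise independent. The variety $Y$ is irreducible of dimension $2n-3$, and its points satisfy the Pl\"ucker relations
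\begin{equation}\label{plucker}
\omega_{xy}\omega_{zw}=\omega_{xz}\omega_{yw}-\omega_{xw}\omega_{yz}.
\end{equation}
We fix an order on $X$, and put $\omega_e=\omega_{xy}$ for a cord $e=xy$ with $x<y$. The {\em degree} $\deg(\cL)$ is the number of $\omega\in Y$ with prescribed generic values of $\omega_e$, $e\in\cL$.

\begin{theorem}\label{firstthm}
Suppose that $\cL$ is a tight edge-weight lasso for a binary phylogenetic $X$--tree $T$. Then $m(T,\cL)\le\deg(\cL)$, and the following statements are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\cL$ is a strong lasso for $T$;
\item[{\rm (ii)}] for at least one weighting $\ell$ of $T$, no other weighted tree has the same distances on $\cL$ as $(T,\ell)$;
\item[{\rm (iii)}] $m(T,\cL)=\deg(\cL)$.
\end{itemize}
\end{theorem}

{\em Remarks:} The competing trees in (ii) may have negative pendant edges. In terms of positive weightings, if (iii) fails, then for {\em every} choice of interior edge lengths a tree of another shape fits the same distances once the pendant edges of $T$ are long enough.

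For an example, let $T$ be the six-leaf tree with cherries $a_1b_1$, $a_2b_2$, $a_3b_3$. Let $\cL$ consist of these three cords and the triangles $a_1a_2a_3$ and $b_1b_2b_3$. Then $|\det A(T,\cL)|=32$, so $m(T,\cL)=2$. Once the vectors $p_{a_i}$ are fixed, the second triangle determines the $p_{b_i}$ up to an element of $\mathrm{SL}_2(\C)$, on which the cherries impose three affine-linear equations. As $\mathrm{SL}_2(\C)$ is a quadric, $\deg(\cL)\le2$. Thus $\cL$ is a strong lasso for $T$, although it is not a triplet cover.

\subsection{Proof of Theorem~\ref{firstthm}}

Root a binary tree $T$ at a leaf $r$, and let $h(v)$ be the length of the path from $r$ to a vertex $v$. If $v$ is the last common ancestor of two leaves $x,y\ne r$, then
\begin{equation}\label{basis}
\lambda_{rx}=h(x),\qquad \lambda_{xy}=h(x)+h(y)-2h(v).
\end{equation}
So the forms $h(x)$, $x\in X-r$, and $-2h(v)$, $v$ interior, are a basis of $\Lambda(T)$. Their matrix with respect to the edge lengths is triangular, with determinant $\pm2^{n-2}$. Hence $m(T,\cL)$, when non-zero, is the index in $\Lambda(T)$ of the lattice generated by the $\lambda_e$, $e\in\cL$.

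We prove a more general result, in which integer combinations of distances are observed. A {\em system} is a list $\cB=(b_1,\dots,b_{2n-3})$ of integer vectors indexed by the cords. Let $m(T,\cB)$ be the index in $\Lambda(T)$ of the lattice generated by the forms $\sum_e b_{ie}\lambda_e$, or $0$ if these are dependent. Let $\deg(\cB)$ be the size of a generic fibre of
$$\phi_\cB:Y\to(\C^*)^{2n-3},\qquad \omega\mapsto\Big(\prod_e\omega_e^{\,b_{ie}}\Big)_i,$$
so that $\deg(\cB)>0$ if and only if $\phi_\cB$ is dominant. A set of $2n-3$ cords is a system of unit vectors.

Given $\delta\in\R^{2n-3}$, a {\em solution} for $\delta$ is a weighted tree $(T,\ell)$ with $\sum_e b_{ie}\,d_{(T,\ell)}(e)=\delta_i$ for all $i$. It is {\em regular} if $T$ is binary and $m(T,\cB)>0$.

\begin{theorem}\label{countthm}
For every system $\cB$ and every $\delta\in\R^{2n-3}$,
$$\sum_{(T,\ell)} m(T,\cB)\le\deg(\cB),$$
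where the sum is over the regular solutions for $\delta$. If $\deg(\cB)>0$, then equality holds if and only if every solution for $\delta$ is regular.
\end{theorem}

For generic $\delta$ the equality is an instance of the Sturmfels--Tevelev formula \cite{ST08}; a similar count is used for Laman graphs in \cite{Cap18}. To study lassos we need every $\delta$, and we must also account for non-binary trees. Part (ii) of the next lemma is a case of the lifting theorem in \cite{OP13}. We prove it directly by reducing to binomial equations, as in \cite{HuS95}.

Let $\K=\C((t^{\R}))$ be the field of Hahn series, with absolute value given by $\log|t^\gamma|=-\gamma$. It is algebraically closed and complete, with residue field $\C$. For $\omega\in Y(\K)$, relation (\ref{plucker}) shows that $e\mapsto\log|\omega_e|$ satisfies the four-point condition. Let $\trop(\omega)$ be the corresponding weighted tree.

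\begin{lemma}\label{lift}
Let $(T,\ell)$ be a weighted tree, and let $Z=\{\omega\in Y(\K):\trop(\omega)=(T,\ell)\}$.
\begin{itemize}
\item[{\rm (i)}] $Z$ is Zariski dense in $Y(\K)$.
\item[{\rm (ii)}] Suppose that $(T,\ell)$ is a regular solution for $\delta$, and that $c\in\K^{2n-3}$ satisfies $\log|c_i|=\delta_i$ for all $i$. Then exactly $m(T,\cB)$ points $\omega\in Z$ satisfy $\phi_\cB(\omega)=c$.
\end{itemize}
\end{lemma}

\pf
If $T$ is not binary, refine it to a binary tree by inserting edges of length zero. Root the tree at $r$, and order the two children of each interior vertex. By (\ref{plucker}), each $\omega\in Y(\K)$ can be written as
$$\omega_{rx}=s_x,\qquad \omega_{xy}=s_xs_y(\xi_x-\xi_y)\qquad(x,y\ne r),$$
with $\xi$ unique up to translation. Conversely, non-zero $s_x$ and distinct $\xi_x$ give a point of $Y(\K)$.

Write $\xi_x=\sum_v\eta_v$, summing over the interior vertices $v$ whose second child is $x$ or an ancestor of $x$. This is an invertible change of coordinates for $\xi$ modulo translation. Indeed, $\eta_v=\xi_x-\xi_y$, where $x$ and $y$ are the leaves reached from the second and first child of $v$, respectively, by always passing to a first child. Finally, put $s_x=t^{-h(x)}u_x$ and $\eta_v=t^{2h(v)}u_v$. With $d=d_{(T,\ell)}$ we obtain $\omega_e=t^{-d(e)}F_e(u)$, where
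\begin{equation}\label{F}
F_{rx}=\pm u_x,\qquad F_{xy}=u_xu_y\Big(\pm u_v+\sum_w\pm t^{2h(w)-2h(v)}u_w\Big).
\end{equation}
Here $v$ is the last common ancestor of $x$ and $y$, and $w$ runs over a set of interior vertices strictly below $v$. The set $Z$ is given by the conditions $|F_e(u)|=1$ for all $e$.

{\em Part (i):} These conditions hold if the coordinates of $u$ have absolute value $1$ and their residues are linearly independent over $\mathbb Q$. The set of such $u$ contains a product of infinite sets, so it is Zariski dense.

{\em Part (ii):} Now $T$ is binary, so the exponents of $t$ in (\ref{F}) are positive. Moreover, for each $v$ some $F_{xy}$ equals $\pm u_xu_yu_v$. Hence $\omega\in Z$ if and only if all coordinates of $u$ have absolute value $1$. The reduction of $F_e$ to the residue field is, up to sign, the monomial whose exponents are the coordinates of $\lambda_e$ in (\ref{basis}).

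The equations to be solved are $\prod_eF_e(u)^{b_{ie}}=t^{\delta_i}c_i$. They reduce to equations $u^{M_i}=\gamma_i$ with $\gamma_i\in\C^*$, where the integer matrix $M$ with rows $M_i$ has $|\det M|=m(T,\cB)$. The reduced equations have exactly $|\det M|$ solutions in $(\C^*)^{2n-3}$, and their Jacobian is non-singular at each one. By Hensel's lemma, each lifts to exactly one solution over $\K$.
\epf

\noindent{\em Proof of Theorem~\ref{countthm}:}
In characteristic zero, a morphism between irreducible varieties of equal dimension is finite and \'etale (possibly with empty source) over a dense open subset of its target. So there is a non-zero polynomial $P$ over $\C$ such that $\phi_\cB^{-1}(c)$ has exactly $\deg(\cB)$ points in $Y(\K)$ whenever $c\in(\K^*)^{2n-3}$ and $P(c)\ne0$.

Call $c$ {\em admissible} if $P(c)\ne0$ and $\log|c_i|=\delta_i$ for all $i$. Admissible points exist, since the second condition defines a product of infinite sets. If $c$ is admissible and $\phi_\cB(\omega)=c$, then $\trop(\omega)$ is a solution for $\delta$. By Lemma~\ref{lift}(ii), each regular solution $(T,\ell)$ arises from exactly $m(T,\cB)$ such points $\omega$. This proves the inequality, with equality if all solutions are regular.

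Now suppose that $\deg(\cB)>0$ and that some solution $(T',\ell')$ is not regular. As $\phi_\cB$ is dominant, Lemma~\ref{lift}(i) provides $\omega'$ with $\trop(\omega')=(T',\ell')$ and $P(\phi_\cB(\omega'))\ne0$. Then $c=\phi_\cB(\omega')$ is admissible, and its fibre contains the point $\omega'$, which the sum does not count. So the inequality is strict.
\epf

\noindent{\em Proof of Theorem~\ref{firstthm}:}
For any weighting $\ell$, the pair $(T,\ell)$ is a regular solution for $\delta=d_{(T,\ell)}|_\cL$. So $0<m(T,\cL)\le\deg(\cL)$. By Theorem~\ref{countthm}, it is the only solution for $\delta$ if and only if $m(T,\cL)=\deg(\cL)$. This last condition does not involve $\ell$.
\epf

\subsection{Further observations}

Theorem~\ref{countthm} gives a stronger form of the triplet cover theorem \cite[Theorem 2.1]{GHMS}. The distances within each triple need only be known up to an additive constant, which may vary from triple to triple.

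\begin{corollary}\label{triplet}
Let $(T,\ell)$ be a binary weighted tree, and choose for each interior vertex $v$ a triple of leaves with median $v$. If $(T',\ell')$ is a weighted tree such that $d_{(T',\ell')}-d_{(T,\ell)}$ is constant on the three cords of each chosen triple, then $T'=T$. Moreover, $\ell'-\ell$ is zero on interior edges and constant on pendant edges.
\end{corollary}

\pf
Let $\cB$ consist of one cord $e_0$ and the differences $ab-bc$ and $ac-bc$ for each chosen triple $abc$. After adding a constant to the pendant edges of $T'$, both trees are solutions for the same $\delta$. By Theorem~\ref{countthm}, it suffices to show that $m(T,\cB)\ge1$ and $\deg(\cB)\le1$.

For the first inequality, suppose that $\ell_0\in\R^{E(T)}$ makes all the differences vanish, so that each $v$ is equidistant from the leaves of its triple. We claim that $\ell_0$ is zero on interior edges and has a constant value $\rho$ on pendant edges. This is clear for $n=3$. Otherwise, as in \cite{GHMS}, take a cherry $ab$. Let $v$ be its neighbour, $abc$ the triple of $v$, and $f$ the interior edge at $v$. The pendant edges of $a$ and $b$ have the same length $\beta$, so we may replace $a$ by $b$ in the other triples and delete $a$. Induction gives the claim for all edges not incident with $v$, together with $\beta+\ell_0(f)=\rho$. Comparing the distances from $v$ to $b$ and $c$ gives $\beta=\ell_0(f)+\rho$. Hence $\ell_0(f)=0$ and $\beta=\rho$, as claimed. If also $\lambda_{e_0}(\ell_0)=0$, then $\ell_0=0$. Thus $m(T,\cB)\ge1$, and so $\phi_\cB$ is dominant.

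For the second inequality, take $\omega\in Y$ generic. Let $W\subseteq\C^X$ be the space of solutions $w$ of the equations $\omega_{bc}w_a-\omega_{ac}w_b+\omega_{ab}w_c=0$, one for each chosen triple. The fibre of $\phi_\cB$ through $\omega$ consists of the matrices in $Y$ that have row space in $W$ and agree with $\omega$ at $e_0$. This fibre is finite, so $\dim W=2$. A matrix in $Y$ is determined up to a scalar by its row space, so the fibre is a single point.
\epf

\begin{corollary}\label{caterpillar}
For a set $\cL$ of $2n-3$ cords, $\deg(\cL)=1$ if and only if $\cL$ is a strong lasso for some caterpillar. In that case, $\cL$ is a strong lasso for every binary tree for which it is an edge-weight lasso.
\end{corollary}

\pf
Bernstein \cite[Section 3]{Ber17} proved that $\deg(\cL)>0$ if and only if $\cL$ is an edge-weight lasso for some caterpillar. By Theorem~\ref{firstthm}, it remains to show that $m(T,\cL)\le1$ for a caterpillar $T$. List its leaves in order as $r,x_1,\dots,x_{n-1}$, and let $v_i$ be the neighbour of $x_i$. The forms $h(x_j)$ and $f_i=h(x_i)-2h(v_i)$, $i\le n-2$, are a basis of $\Lambda(T)$. In this basis $\lambda_{rx_j}=h(x_j)$, and $\lambda_{x_ix_j}=f_i+h(x_j)$ for $i<j$. As in \cite{Ber17}, we obtain a submatrix of the incidence matrix of a bipartite graph, which is totally unimodular.
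\epf

\section{Recognizing strong lassos is coNP-complete}

We now state our second main theorem.

\begin{theorem}\label{secondthm}
Given a binary phylogenetic $X$--tree $T$ and a set $\cL$ of cords, it is coNP-complete to decide
\begin{itemize}
\item[{\rm (a)}] whether $\cL$ is a strong lasso for $T$, even if $\cL$ is a tight edge-weight lasso for $T$;
\item[{\rm (b)}] whether $\cL$ is a topological lasso for $T$, even if $(X,\cL)$ is a bipartite graph with $2n-4$ edges.
\end{itemize}
\end{theorem}

{\em Remark:} A shelling or a triplet cover is a short certificate that $\cL$ is a strong lasso. Unless $\mathrm{NP}=\mathrm{coNP}$, no family of certificates that can be checked in polynomial time accounts for all tight strong lassos.

We deduce the theorem from the following exact count. In this section a clause consists of three literals, not necessarily distinct.

\begin{proposition}\label{construct}
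Let $\Phi$ be a conjunction of $q\ge2$ clauses in $N$ variables, with $\#\Phi$ satisfying assignments. In polynomial time one can construct a binary tree $T$ with $n=O(N+q)$ leaves and a set $\cL$ of $2n-3$ cords such that
$$m(T,\cL)=(q-1)2^N\qquad\mbox{and}\qquad\deg(\cL)=(q-1)2^N+\#\Phi.$$
Moreover, the leaves are divided into `rows' and `columns', one cord of $\cL$ joins two rows, and every other cord joins a row to a column.
\end{proposition}

The idea is that all but one of the entries $\omega_e$, $e\in\cL$, cut out a curve with one point at infinity for each truth assignment. The remaining entry has a pole of order $q$ at the satisfying assignments, and of order $q-1$ at the others.

\subsection{Gates, wires and links}

Start with the tree on two rows $r_1,r_2$ and a column $c_1$, and {\em record} its three cords. To {\em graft} $z\leftarrow(x,y)$ means to subdivide the pendant edge of $x$, attach a new leaf $z$ there, and record the cords $zx$ and $zy$ (compare \cite{HS14}). The leaf $z$ is a column if $x,y$ are rows, and a row if $x,y$ are columns; no other case will occur. In every later tree,
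\begin{equation}\label{graft}
\lambda_{zw}=\lambda_{xw}+\lambda_{zy}-\lambda_{xy}\qquad\mbox{for each leaf $w\ne x$ older than $z$.}
\end{equation}
By (\ref{graft}) and induction, the forms of the $2n-3$ recorded cords are a basis of $\Lambda(T)$. By (\ref{plucker}) and induction, their entries $\omega_e$ generate the function field $\C(Y)$. We order $X$ so that rows precede columns.

Our first graft is $c_2\leftarrow(r_1,r_2)$. The five cords recorded so far form the {\em frame}. A recorded cord is {\em fixed} unless it is declared {\em free}, and certain unrecorded cords will be declared {\em tests}. The set $\cL$ will consist of the fixed cords and the tests. We write $[e]$ for the class of $\lambda_e$ modulo the forms of the fixed cords. These classes lie in the free abelian group on the free cords. Note that $[c_1c_2]=0$, by (\ref{graft}).

We use the following building blocks.
\begin{itemize}
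\item A {\em row register} is a leaf $x\leftarrow(c_2,c_1)$ with $xc_1$ free. A {\em column register} is a leaf $y\leftarrow(r_2,r_1)$ with $r_1y$ free.

\item A {\em product gate} is a new row register $x$ followed by a new column register $y$. Its {\em inputs} are $a=xc_1$ and $b=r_1y$, and its {\em output} is $o=xy$.

\item A {\em sum gate} consists of new row registers $x,x'$, followed by $y\leftarrow(x,x')$, $y'\leftarrow(x,x')$ and $z\leftarrow(y,y')$. Its inputs are $a=xc_1$ and $b=x'c_1$, and its output is $o=zc_1$.

\item Let $e=xw$ and $e'=x'w$ be distinct cords that share a leaf $w$, each joining a row to a column. A {\em wire} from $e$ to $e'$ consists of $y\leftarrow(x,x')$, $z\leftarrow(w,y)$ and $y'\leftarrow(z,x)$, with $y'x'$ declared a test. We call $zw$ its {\em handle}.

\item Let $e=xy$ and $e'=x'y'$, where $x\ne x'$ are rows and $y,y'$ are columns. A {\em link} from $e$ to $e'$ consists of a leaf $w\leftarrow(x,x')$ with $xw$ and $x'w$ free, and three wires: from $xy$ to $xw$, from $xw$ to $x'w$, and from $x'w$ to $x'y'$.
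\end{itemize}

The {\em entries} of a block are the functions $\omega_e\in\C(Y)$ for the fixed cords and tests that it adds.

\begin{lemma}\label{blocks}
\mbox{}
\begin{itemize}
\item[{\rm (i)}] For a product gate, $[o]=[a]+[b]$ and $\omega_o=\gamma(\omega_a-\alpha)(\omega_b-\beta)+\varepsilon$. The coefficients are rational functions of the entries of the gate and the frame, and $\gamma\ne0$.

\item[{\rm (ii)}] For a sum gate, $[o]=[a]$ and $\omega_o=\alpha\omega_a+\beta\omega_b$, where $\alpha,\beta$ are non-zero rational functions of the entries of the gate.

\item[{\rm (iii)}] The test of a wire from $e$ to $e'$ has class $[e']-[e]$. The entry of its handle is $\tau=\alpha\omega_e+\beta\omega_{e'}$, where $\alpha,\beta$ are rational functions of its other six entries. If the seven entries are algebraically independent over a field, then so are $\alpha,\beta,\tau$.

\item[{\rm (iv)}] For a link from $e$ to $e'$ we have $\omega_{e'}=\alpha\omega_e+\beta$, where the {\em slope} $\alpha$ and {\em intercept} $\beta$ are rational functions of the entries of the link. If these entries are algebraically independent over a field, then so are $\alpha,\beta$.
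\end{itemize}
\end{lemma}

\pf
In the submatrix of $\omega$ indexed by the rows and the columns, every $3\times3$ minor vanishes, while every $2\times2$ minor is non-zero by (\ref{plucker}).

{\em Part (i):} By (\ref{graft}), $[xy]=[xr_2]+[r_1y]$ and $[xr_2]=[xc_1]$. Solving the minor on $\{r_1,r_2,x\}\times\{c_1,c_2,y\}$ for $\omega_o$ gives the formula, with $\gamma=\pm\omega_{r_2c_2}/(\omega_{r_1r_2}\omega_{c_1c_2})$.

{\em Part (ii):} By (\ref{graft}), $[zc_1]=[yc_1]-[yy']$, $[yc_1]=[xc_1]-[xx']$ and $[yy']=-[xx']$. The formula comes from the minor on $\{x,x',z\}\times\{y,y',c_1\}$.

{\em Part (iii):} By (\ref{graft}), $[y'x']=[zx']-[zx]=[wx']-[wx]$. The cords of the wire in $\cL$ are the handle and the six cords between $\{x,x',z\}$ and $\{y,y'\}$. Define $\alpha,\beta$ by
$$(\omega_{zy},\omega_{zy'})=\alpha(\omega_{xy},\omega_{xy'})+\beta(\omega_{x'y},\omega_{x'y'}).$$
The minor on $\{x,x',z\}\times\{y,y',w\}$ gives the formula for $\tau$. The four entries on the right, together with $\alpha,\beta,\tau$, generate the same field as the seven entries. This proves the independence.

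{\em Part (iv):} By (iii), each wire gives an affine map with slope $-\alpha/\beta$ and intercept $\tau/\beta$. The six coefficients of the three maps are algebraically independent, and hence so are the two coefficients of their composite.
\epf

\subsection{Proof of Proposition~\ref{construct}}

To {\em apply} a gate to cords $(e,e')$ means to create a new gate, and to link $e$ to its input $a$ and $e'$ to its input $b$. The result is the output of the gate. Starting from the frame, we carry out four steps.

\begin{enumerate}
\item Create a row register, and call its free cord $s$.

\item For each $i=1,\dots,N$, create a product gate with inputs $a_i,b_i$, and declare its output a test. Apply a sum gate to $(b_i,s)$, and link the result to $a_i$. We call this the $i$th {\em closing link}. The cord $a_i$ represents the $i$th variable, and $b_i$ represents its negation.

\item For each clause, combine the cords representing its three literals by applying two sum gates. Combine the $q$ results by applying $q-1$ product gates, and call the outcome $f$.

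\item Combine $q-1$ copies of $s$ by applying $q-2$ product gates, and call the outcome $g$ (so $g=s$ if $q=2$). Finally, link $f$ to $g$.
\end{enumerate}

The two ends of each link have different rows, as required. Let $J$ be the total number of inputs of applied gates. There are $J+N+1$ links. Hence there are $1+2N+J+2(J+N+1)$ free cords and $N+3(J+N+1)$ tests. These numbers are equal, so $|\cL|=2n-3$. The only cord of $\cL$ that does not join a row to a column is $r_1r_2$.

\medskip
\noindent{\em The index.}
The quotient of $\Lambda(T)$ by the forms of $\cL$ has the free cords as generators and the classes of the tests as relations. Eliminating the two free cords of a link from $e$ to $e'$ leaves the single relation $[e]=[e']$. We then eliminate the inputs of the applied gates, in the order of their creation. This leaves the generators $[a_i],[b_i],[s]$ and, by Lemma~\ref{blocks}, the relations
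$$[a_i]+[b_i]=0,\qquad [a_i]-[b_i]=0\quad(1\le i\le N),\qquad (q-1)[s]=[f].$$
Here $[f]$ is a sum of classes $[a_i]$ and $[b_i]$. The relation matrix is block triangular, and so $m(T,\cL)=(q-1)2^N$.

In particular, $\deg(\cL)>0$ by Theorem~\ref{firstthm}. Thus the entries $\omega_e$, $e\in\cL$, are algebraically independent over $\C$. By Lemma~\ref{blocks}(iv), the slope and intercept of each link are algebraically independent over the field generated by all entries of $\cL$ outside that link.

\medskip
\noindent{\em The degree.}
Let $\tau$ be the entry of the handle of the last wire of the last link, and let $k$ be the field generated over $\C$ by the other $2n-4$ entries of $\cL$. Then $\deg(\cL)=[\C(Y):k(\tau)]$. Put $\zeta=\omega_s$. By Lemma~\ref{blocks}, $\tau$ and the entries of all free cords are polynomials over $k$ in $\zeta$ and the $\omega_{a_i},\omega_{b_i}$.

The test in Step 2 gives $(\omega_{a_i}-\alpha_i)(\omega_{b_i}-\beta_i)=\kappa_i$ with $\alpha_i,\beta_i,\kappa_i\in k$. Here $\kappa_i\ne0$, because the entry of the test is independent of the entries of the gate and the frame. So we may write
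$$\omega_{a_i}=\alpha_i+z_i,\qquad\omega_{b_i}=\beta_i+\kappa_i/z_i .$$
The sum gate and the three links in Step 2 give
\begin{equation}\label{curve}
\zeta=\mu_iz_i+\nu_i/z_i+\rho_i,\qquad \mu_i,\nu_i\in k^*,\quad\rho_i\in k.
\end{equation}
Let $k_1$ be the field generated by the slopes of the closing links and all entries of $\cL$ outside these links. Then $\mu_i,\nu_i\in k_1$, while $\rho_i$ is a non-constant affine function, over $k_1$, of the intercept of the $i$th closing link. So $\rho_1,\dots,\rho_N$ are algebraically independent over $k_1$.

We have $\C(Y)=k(\zeta,z_1,\dots,z_N)$. This field is algebraic over $k(\zeta)$ and has transcendence degree one over $k$, so $\zeta$ is transcendental over $k$. The quadratic equation (\ref{curve}) for $z_i$ has discriminant $(\zeta-\rho_i)^2-4\mu_i\nu_i$. The $2N$ roots of these discriminants are distinct, so no non-empty product of distinct discriminants is a square in $\bar k(\zeta)$. Hence $\bar k(\zeta,z_1,\dots,z_N)$ has degree $2^N$ over $\bar k(\zeta)$. As $[\C(Y):k(\zeta)]\le2^N$, it follows that this field is $\C(Y)\otimes_k\bar k$. Therefore $\deg(\cL)$ is the number of poles of $\tau$, counted with multiplicity, on the smooth projective curve over $\bar k$ with this function field.

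By (\ref{curve}), both $z_i$ and $1/z_i$ are integral over $\bar k[\zeta]$. So all poles of $\tau$ lie over $\zeta=\infty$. Equation (\ref{curve}) has two Laurent series solutions in $1/\zeta$, with leading terms $\zeta/\mu_i$ and $\nu_i/\zeta$ and with coefficients in $\C(\mu_i,\nu_i,\rho_i)$. Thus there are exactly $2^N$ points over $\zeta=\infty$, all unramified. We identify them with the truth assignments, making the $i$th variable true where $z_i$ has a pole. At such a point, the cord of a true literal has an entry with a simple pole, and the cord of a false literal has an entry with no pole.

Fix one of these points, and let $\pi(e)\ge0$ be the order of the pole of $\omega_e$ there.

\medskip
\noindent CLAIM: If a gate is applied to $(e,e')$ in Step 3 or 4, then $\pi(o)=\max\{\pi(e),\pi(e')\}$ for a sum gate, and $\pi(o)=\pi(e)+\pi(e')$ for a product gate.

\medskip
\noindent{\em Proof of claim:}
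By induction, the Laurent coefficients of $\omega_e$ and $\omega_{e'}$ lie in the field generated by the entries added before the gate. The slopes and intercepts of the two new links are algebraically independent over this field and the entries of the gate. In a sum gate, the slopes therefore prevent leading terms from cancelling. In a product gate, the intercepts prevent the factors $\omega_a-\alpha$ and $\omega_b-\beta$ of Lemma~\ref{blocks}(i) from vanishing at the point, so these factors have orders exactly $-\pi(e)$ and $-\pi(e')$. This proves the claim.

\medskip
Hence $\pi(f)$ is the number of satisfied clauses, and $\pi(g)=q-1$. The three wires of the last link give $\tau=\alpha\omega_f+\beta\omega_g+\gamma$ with $\alpha,\beta,\gamma\in k$, where $\alpha,\beta$ are algebraically independent over all entries outside that link. So $\tau$ has a pole of order $\max\{\pi(f),q-1\}$. This is $q$ at a satisfying assignment and $q-1$ at any other. Summing over the $2^N$ points gives $\deg(\cL)=(q-1)2^N+\#\Phi$.
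\epf

\subsection{Proof of Theorem~\ref{secondthm}}

Being an edge-weight lasso is a rank condition. A certificate that $\cL$ is not a topological lasso is a tree $T'\ne T$ for which weightings of $T$ and $T'$ agreeing on $\cL$ exist, and this can be checked by linear programming. So both problems are in coNP.

Take $T$ and $\cL$ from Proposition~\ref{construct}. By Theorem~\ref{firstthm}, $\cL$ is a strong lasso for $T$ if and only if $\Phi$ is unsatisfiable. This proves (a).

For (b), let $\cL^-=\cL-\{r_1r_2\}$. If $\cL^-$ is a topological lasso for $T$, then $\cL$ is a strong lasso. Conversely, suppose that $\cL$ is a strong lasso and that $(T',\ell')$ agrees with $(T,\ell)$ on $\cL^-$. In $T'$, add $\theta$ to the pendant edge of each row and subtract $\theta$ from that of each column. This preserves the distances on $\cL^-$, and for a suitable $\theta$ the two trees agree on $r_1r_2$ as well. Hence $T'=T$.
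\epf

The number of completions of a generic partial matrix is a basic invariant in the algebraic theory of matrix completion \cite{KTT15}. Proposition~\ref{construct} also determines its complexity in rank two.

\begin{corollary}
Computing $\deg(\cL)$ is \#P-complete under Turing reductions. It is also \#P-hard to count the complex rank-two completions of a rectangular matrix with generic entries in a given set of positions, under the promise that their number is finite and non-zero.
\end{corollary}

\pf
Computing $\#\Phi$ is \#P-complete \cite{Val79}, so hardness of the degree follows from Proposition~\ref{construct}. A generic $\omega\in Y$ corresponds to exactly one pair consisting of a generic rank-two matrix (its row--column submatrix) and the number $\omega_{r_1r_2}$. Indeed, the submatrix determines the vectors $p_x$ up to the action of $\gamma\in\mathrm{GL}_2(\C)$ by $\gamma$ on rows and $\gamma/\det\gamma$ on columns, and $\omega_{r_1r_2}$ then fixes $\det\gamma$. So $\deg(\cL)$ counts the rank-two completions for the positions in $\cL^-$.

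For membership in \#P, put $D=(2n-3)!$ and $\delta_i=(D+1)^i$. If some solution for $\delta$ were not regular, then $\delta$ would lie in the column space of a $0/1$ matrix of rank less than $2n-3$. It would then satisfy a non-trivial integer relation with coefficients of absolute value at most $D$, which is impossible. By Theorem~\ref{countthm}, $\deg(\cL)$ is therefore a sum, over all binary trees, of non-negative integers that are computable in polynomial time.
\epf

\section{Reconstructing a tree from a strong lasso is hard}

Theorem~\ref{secondthm} leaves open the possibility of an algorithm that finds $T$ whenever the given cords happen to form a strong lasso. Our third main theorem rules this out, unless $\mathrm{NP}=\mathrm{RP}$. Its proof is independent of the previous two sections.

\begin{theorem}\label{thirdthm}
Suppose that some polynomial-time algorithm, given $\cL$ and $d_{(T,\ell)}|_\cL$, returns $T$ whenever $T$ is binary, $\ell$ is a positive rational weighting, and $\cL$ is a strong lasso for $T$. Then $\mathrm{NP}=\mathrm{RP}$.
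\end{theorem}

\pf
By the theorem of Valiant and Vazirani \cite{VV86}, it suffices to find, in polynomial time, the satisfying assignment of any formula $\Phi$ in conjunctive normal form that has exactly one. Let $\Phi$ have $N$ variables, and delete repeated literals within clauses.

Our trees have special leaves $r,o,g$, and are rooted at $r$. In a positively weighted tree with distance $d$, put
$$\lc xy=\tfrac12\big(d(r,x)+d(r,y)-d(x,y)\big),\qquad \pos(x)=\lc xo .$$
Thus $\lc xy$ is the depth of the last common ancestor of $x$ and $y$, and $\pos(x)$ is the depth at which $x$ branches off the path from $r$ to $o$. We have
\begin{equation}\label{ultra}
\lc xz\ge\min\{\lc xy,\lc yz\},\quad\mbox{with equality if }\lc xy\ne\lc yz .
\end{equation}

\noindent{\em The cords.}
Start with $ro$, $rg$ and $og$. Call a leaf $x$ {\em anchored} if $rx\in\cL$, and create an anchored leaf for each of the $2N$ literals. For distinct anchored leaves $x,y$ we use two operations.
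\begin{itemize}
\item A {\em probe} of $(x,y)$ is a new leaf $u$ with cords $ux$ and $uy$.
\item The {\em disjunction} of $(x,y)$ is a new anchored leaf $z$ with a cord $zu$ to a new probe $u$ of $(x,y)$, created just before $z$.
\end{itemize}
For each pair $x,\bar x$ of opposite literals, create probes $x^*$ of $(x,o)$ and $\bar x^*$ of $(\bar x,o)$, and add the cords $x\bar x$ and $x^*\bar x^*$. For each clause $C$, combine its literals by repeated disjunction into one anchored leaf $z_C$. Then create a probe $u_C$ of $(z_C,o)$, and add the cord $u_Cg$. This defines $X$ and $\cL$.

\medskip
\noindent{\em The tree.}
Let $\sigma$ be the satisfying assignment, and put $H=2N+2$. All anchored leaves will have depth $H$. On the path from $r$ to $o$, attach $g$ at depth $N+1$. Attach the true literal of the $i$th variable at depth $i$, and its false literal at depth $N+1+i$.

We add the other leaves in the order of their creation, and put $\epsilon_w=2^{-j}$ if $w$ is the $j$th of them. A probe $u$ of $(x,y)$ is attached to the path from $r$ to $x$ at depth $\lc xy+\epsilon_u$, and $u$ itself has depth $H+2\lc xy$. The disjunction $z$ that uses $u$ is attached to the pendant edge of $u$ at depth $\lc xy+\epsilon_u+\epsilon_z$. The $j$th new branch point has depth less than $H$, and this depth is an odd multiple of $2^{-j}$. It therefore lies in the interior of an edge. We obtain a binary tree $T_\sigma$ with a positive weighting.

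For a disjunction $z$ of $(x,y)$, (\ref{ultra}) gives
$$\pos(z)=\min\{\pos(x),\lc xy+\epsilon_u\}\le\min\{\pos(x),\pos(y)\}+\epsilon_u .$$
Every clause has a true literal, so $\pos(u_C)=\pos(z_C)<\pos(g)$, and hence $\lc{u_C}{g}=\lc{u_C}{o}$. In the notation above, the distances on $\cL$ are $H$ for the cords at $r$, and
\begin{gather*}
d(o,g)=2H-2(N+1),\qquad d(x,\bar x)=2H-2i,\\
d(x^*,\bar x^*)=2H+2(N+1+i),\qquad d(u_C,g)=2H,\\
d(u,y)=2H,\qquad d(u,x)=2H-2\epsilon_u,\qquad d(u,z)=2H-2\epsilon_u-2\epsilon_z .
\end{gather*}
These numbers can be computed in polynomial time without knowing $\sigma$. On the other hand, $\sigma$ can be read off from $T_\sigma$. It remains to show that $\cL$ is a strong lasso for $T_\sigma$.

\medskip
\noindent{\em Uniqueness.}
Give $T_\sigma$ an arbitrary positive weighting, and let $(T',\ell')$ be a positively weighted tree with the same distances on $\cL$. We use primes for quantities measured in $T'$. Clearly $\pos'(g)=\pos(g)$. If a leaf $u$ has cords to anchored leaves $x$ and $y$, then $\lc ux-\lc uy$ is determined by the distances on $\cL$. The following relations hold in $T_\sigma$ for every positive weighting, and so they hold in $T'$:
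$$\lc uy'<\lc ux'\ \mbox{ for a probe,}\qquad \lc ux'<\lc uz'\ \mbox{ for a disjunction,}$$
and $\lc{u_C}{o}'=\lc{u_C}{g}'$. In particular, (\ref{ultra}) gives $\pos'(u)=\pos'(x)$ for each probe $u$ of $(x,o)$.

Let $x,\bar x$ be opposite literals, with positions $t_1<\pos(g)<t_2$ in $T_\sigma$, in some order. The triangle $rx\bar x$ gives $\lc x{\bar x}'=t_1$. By (\ref{ultra}), the smaller of $\pos'(x),\pos'(\bar x)$ is at most $t_1$, with equality if they differ. Now root both trees at $o$, and apply the same argument to the triangle $ox^*\bar x^*$. It shows that the larger is at least $t_2$, with equality if they differ. Hence $\{\pos'(x),\pos'(\bar x)\}=\{t_1,t_2\}$. Define an assignment $\sigma'$ by making a literal $x$ true if $\pos'(x)<\pos(g)$.

For a disjunction $z$ of $(x,y)$, (\ref{ultra}) gives $\lc xy'=\lc uy'<\lc ux'=\lc xz'$, and so
$$\pos'(z)\ge\min\{\pos'(x),\lc xy'\}\ge\min\{\pos'(x),\pos'(y)\}.$$
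For a clause $C$, the equality $\lc{u_C}{o}'=\lc{u_C}{g}'$ and (\ref{ultra}) give $\pos'(z_C)=\pos'(u_C)\le\pos(g)$. Thus some literal of $C$ is true under $\sigma'$. Hence $\sigma'$ satisfies $\Phi$, and so $\sigma'=\sigma$. It follows that the two trees agree on $xo$ for every literal $x$.

Now consider the leaves other than $r,o$ in the order of their creation. In $T_\sigma$, each is attached to the path between two earlier leaves, and its distances to these are the same in both trees. The two leaves are $r,o$ for $g$ and the literals, $x,y$ for a probe, and $r,u$ for a disjunction. Suppose that the earlier leaves span the same weighted tree $S$ in $T_\sigma$ and in $T'$. The two distances determine the point at which the next leaf branches off this path, and its distance from that point. Since $T_\sigma$ is binary, the point is interior to an edge of $S$. So the leaf is attached to $S$ at this point in both trees. By induction, the two weighted trees are equal.
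\epf

\noindent{\bf Remark}

\medskip
Two cases remain open. The lassos in Proposition~\ref{construct} have large index, so our results do not determine the complexity of recognizing tight strong lassos for caterpillars. By Corollary~\ref{caterpillar}, this amounts to deciding whether a tight edge-weight lasso for a caterpillar has degree one. Also, the lassos in Theorem~\ref{thirdthm} are not tight, and we do not know whether a tree can always be recovered in polynomial time from a tight strong lasso.

\end{document}
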